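\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\bigO}{\mathcal{O}}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}
\title{Decoupling a qubit with fewer pulses than quadratic dynamical decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct dynamical decoupling sequences that cancel arbitrary
  qubit-bath coupling to order $n$ with $0.93\,n^2+\bigO(n)$ pulses,
  compared with the $(n+1)^2$ pulse intervals of quadratic dynamical
  decoupling.  The saving comes from tuning the axes of the outer
  pulses, which lets the inner sequences run at a lower order.  The
  cancellation is exact and independent of the bath.  For $q$ qubits
  the leading cost of nested Uhrig decoupling is reduced by the factor
  $0.93^q$.
\end{abstract}

\maketitle

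A qubit can store information only for as long as it stays
uncorrelated with its environment.  Dynamical decoupling (DD)
\cite{Viola:99} extends this time with pulses that make the effects of
the environment cancel, and a basic measure of a DD scheme is the
number of pulses it needs to cancel them to a given order $n$.  For a
qubit with general coupling the record has been held since 2009 by
quadratic DD (QDD) \cite{West:10}, which uses $(n+1)^2$ pulse
intervals.  A numerical search in Ref.~\cite{West:10} saved at most
two pulses for $n=2,3,4$, and on that evidence QDD was proposed to be
very nearly optimal.  Here we show that a fixed fraction of its pulses
can be removed.  We prove that $0.93\,n^2+\bigO(n)$ pulses suffice for
all large $n$, and that $n(n+1)$ pulses suffice for every odd
$n\geq23$.

We consider an arbitrary bounded Hamiltonian $H=I\otimes B_I+X\otimes
B_X+Y\otimes B_Y+Z\otimes B_Z$ and ideal, zero-width pulses.  A
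sequence of duration $T$ has order $n$ if, for every such $H$, its
propagator is
\begin{equation}\label{order}
  U(T)=I\otimes U_B(T)+\bigO(T^{n+1}).
\end{equation}
Concatenated DD \cite{Khodjasteh:05} achieves this with $\bigO(4^n)$
pulses.  Uhrig DD (UDD) \cite{Uhrig:07,Yang:08} needs only $n+1$
intervals, but handles a single error axis.  QDD places one UDD
sequence inside each interval of another.  Its order was established
in Refs.~\cite{Wang:11,Kuo:11,Jiang:11}, and its extension to $q$
qubits, nested UDD (NUDD), uses $(n+1)^{2q}$ intervals
\cite{Wang:11,Jiang:11}.  More recent schemes gain by changing the
task.  Randomized DD improves the channel averaged over sequences
\cite{Yi:26}, and the $\bigO(n)$-pulse sequences of Ref.~\cite{Kim:26}
cancel only the terms linear in the coupling, leaving an error of
order $T^2$.  To our knowledge the leading cost $n^2$ of
Eq.~\eqref{order} has not been lowered before.  To lower it we combine
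the nesting of QDD with two ideas from the theory of imperfect pulses.
The first is that pulse phases can make the errors of different parts
of a sequence cancel \cite{Genov:17,Wang:20}.  The second is that
phases can be found by factoring a nonnegative polynomial
\cite{Low:16}.  In our case the errors to be canceled are those left by
inner UDD sequences that are deliberately too short.

\textit{Phase-tuned pulse sequence construction}.---A UDD sequence
with $K$ intervals divides the total time into the fractions
\begin{equation}\label{intervals}
  s_j^{(K)}=\sin\frac{\delta}{2}\,\sin\theta_j,\quad
  \theta_j=\Big(j-\frac12\Big)\delta,\quad \delta=\frac{\pi}{K},
\end{equation}
where $j=1,\dots,K$.  We abbreviate $s_j=s_j^{(K)}$.  Let
$u(T)=e^{-iHT}$, and let $p$ be an odd integer with $K/2\leq p<K$.
Our inner block is the $Z$-type UDD sequence with $p$ intervals,
\begin{equation}\label{inner}
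  W(T)=u(s_p^{(p)}T)\,Z\cdots Z\,u(s_2^{(p)}T)\,Z\,u(s_1^{(p)}T).
\end{equation}
We run $K$ such blocks, the $j$th in the frame
$g_j=e^{i\phi_jZ/2}X^{j-1}$ with $\phi_1=0$:
\begin{equation}\label{seq}
  U(T)=g_KW(s_KT)g_K^\dagger\cdots g_1W(s_1T)g_1^\dagger .
\end{equation}
The pulse $g_{j+1}^\dagger g_j$ between two blocks is a
$\pi$-rotation about an axis in the $xy$ plane.  The sequence thus
consists of $pK-1$ $\pi$-pulses and one closing rotation $g_K$.
Setting all $\phi_j=0$ gives a QDD sequence, whose inner order is only
$p-1$.

The phases restore the missing orders.  Let $J$ denote either the set
of odd or the set of even $j\in\{1,\dots,K\}$.  We will show that the
sequence has order $K-1$ provided that, for both choices of $J$,
\begin{equation}\label{moments}
  \sum_{j\in J}e^{i\phi_j}\sin^p\theta_j\cos^l\theta_j=0,
  \quad 0\leq l\leq K-p-1.
\end{equation}
These conditions do not involve $H$.  They are also unchanged by a
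common shift of the phases in $J$, so $\phi_1=0$ is no restriction.
We will then solve them for all large odd $K$, with $p$ the least odd
integer satisfying $p\geq0.93K+2$.  Taking $K$ to be the least odd
integer above $n$ gives order $n$ with
\begin{equation}\label{count}
  pK<0.93K^2+4K=0.93\,n^2+\bigO(n)
\end{equation}
pulses, which is our main result.

\textit{Evolution inside an Uhrig sequence}.---We need to know the
propagator at intermediate times as well as at the end.  We treat
propagators as power series in $T$, and call a series $a(T)$
\emph{symmetric} if $a(0)=I$ and $a(-T)=a(T)^{-1}$, that is, if
$\log a$ is odd.  Free evolution is symmetric, and so is any
palindromic product of symmetric series.  Given symmetric $a$ and $b$,
let $G_j=a(s_jT)$ for odd $j$ and $G_j=b(s_jT)$ for even $j$.  Let
\begin{equation}\label{mid}
  M_j=G_j^{1/2}G_{j-1}\cdots G_1
\end{equation}
be the evolution up to the middle of block $j$.  The following two
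statements hold up to terms $\bigO(T^K)$.

(i) For $j$ of fixed parity, the $T^k$ coefficients of $M_j$ and
$M_j^{-1}$ are polynomials in $\cos\theta_j$ of degree at most $k$,
with operator coefficients.

(ii) The product $G_K\cdots G_1$ is unchanged when $a$ and $b$ are
exchanged.

Statement (ii) is the known universality of UDD
\cite{Yang:08,Wang:11}.  We prove both together by counting harmonics
in $\theta$, in the spirit of Refs.~\cite{Yang:08,Jiang:11}.  Put
$\hat a(\theta)=a(T\sin\frac\delta2\sin\theta)^{1/2}$ and define
$\hat b$ likewise.  Their $T^k$ coefficients are trigonometric
polynomials of degree at most $k$, and
$\hat a(-\theta)=\hat a(\theta)^{-1}$,
$\hat b(-\theta)=\hat b(\theta)^{-1}$.  We seek series
$\mathcal A=I+\sum_{k\geq1}T^k\mathcal A_k(\theta)$ and
$\mathcal B=I+\sum_{k\geq1}T^k\mathcal B_k(\theta)$, with
$\mathcal A_k=\sum_{l\leq k}A_{kl}\cos l\theta$ and
$\mathcal B_k=\sum_{l\leq k}B_{kl}\cos l\theta$, such that for all
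$\theta$
\begin{equation}\label{rec}
  \mathcal B(\theta+\delta)=\hat b(\theta+\delta)\,\hat a(\theta)\,
  \mathcal A(\theta),\quad
  \mathcal A(\tfrac\delta2)=\hat a(\tfrac\delta2).
\end{equation}
Write $\vartheta=\theta+\delta/2$.  At order $k$ the first equation
requires $\mathcal B_k(\theta+\delta)-\mathcal A_k(\theta)$, which is
\begin{multline*}
  \sum_{l\leq k}\Big[(B_{kl}-A_{kl})\cos\frac{l\delta}{2}\cos l\vartheta\\
  -(B_{kl}+A_{kl})\sin\frac{l\delta}{2}\sin l\vartheta\Big],
\end{multline*}
to equal a trigonometric polynomial of degree at most $k$ that is
fixed by the lower orders.  For $0<l<K$ neither $\cos(l\delta/2)$ nor
$\sin(l\delta/2)$ vanishes.  The equation can therefore be solved for
every $k<K$.  It leaves $A_{k0}+B_{k0}$ free, and we use this freedom
to satisfy the second equation.

Since $\mathcal A$ and $\mathcal B$ are even, the substitutions
$\theta\to-\theta-\delta$ and $\theta=-\delta/2$ in Eq.~\eqref{rec}
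give
\begin{equation}\label{rec2}
  \mathcal A(\theta+\delta)=\hat a(\theta+\delta)\,\hat b(\theta)\,
  \mathcal B(\theta),\quad
  \mathcal B(\tfrac\delta2)=\hat b(\tfrac\delta2).
\end{equation}
Now $M_1=G_1^{1/2}$ and $M_{j+1}=G_{j+1}^{1/2}G_j^{1/2}M_j$.  By
induction $M_j=\mathcal A(\theta_j)$ for odd $j$ and
$M_j=\mathcal B(\theta_j)$ for even $j$.  Inverting a series preserves
the degree bound, so (i) follows.  Exchanging $a$ and $b$ exchanges
Eqs.~\eqref{rec} and \eqref{rec2}.  The two products in (ii) are
therefore $\hat a(\theta_K)\mathcal A(\theta_K)$ and
$\hat b(\theta_K)\mathcal B(\theta_K)$.  They are equal by
Eq.~\eqref{rec} at $\theta=\theta_K$, because
$\theta_K+\delta=2\pi-\theta_K$.

\textit{Error cancellation}.---The inner block $W$ is palindromic,
hence symmetric.  Statement (ii), with $p$ intervals, $a=u$ and
$b=ZuZ$, gives $ZWZ=W+\bigO(T^p)$.  Thus $\log W=L_0+L_1$, where both
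terms are odd in $T$, $L_0$ commutes with $Z$, and $L_1=\bigO(T^p)$
anticommutes with $Z$.  With $V=e^{L_0}$, expansion to first order in
$L_1$ gives
\begin{align}
  W&=V^{1/2}(I+F)V^{1/2}+\bigO(T^{2p}),\label{split}\\
  F&=\int_{-1/2}^{1/2}e^{-sL_0}L_1e^{sL_0}\,ds.\nonumber
\end{align}
The series $F$ anticommutes with $Z$ and is $\bigO(T^p)$.  It is also
odd in $T$, as one sees by substituting $s\to-s$.

The phases do not affect $V$, since $g_jVg_j^\dagger=X^{j-1}VX^{j-1}$.
They do affect $F$:
\begin{equation}
  g_jFg_j^\dagger=e^{i\phi_j}F^J_{+}+e^{-i\phi_j}F^J_{-},\quad j\in J,
\end{equation}
where $F^J_\pm$ are the parts of $X^{j-1}FX^{j-1}$ proportional to
$X\pm iY$.  These depend on $j$ only through its parity.  Now take
$a=V$ and $b=XVX$ in Eq.~\eqref{mid}, and let $U_0=G_K\cdots G_1$.
Terms with two factors of $F$ are $\bigO(T^{2p})$, and $2p\geq K$.
Hence, up to $\bigO(T^K)$,
\begin{equation}\label{linear}
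  U=U_0\Big[I+\sum_{J,\pm}\sum_{j\in J}e^{\pm i\phi_j}
  M_j^{-1}F^J_\pm(s_jT)M_j\Big].
\end{equation}
The factor $U_0$ commutes with $Z$ exactly, and with $X$ up to
$\bigO(T^K)$ by (ii).  It therefore has the form \eqref{order} with
$n=K-1$.

It remains to examine the sum.  Only odd powers $r\geq p$ of $T$ occur
in $F^J_\pm(s_jT)$, and each depends on $j$ through the factor
$\sin^r\theta_j=\sin^p\theta_j\,(1-\cos^2\theta_j)^{(r-p)/2}$.
Combining this with (i), the $T^k$ coefficient of
$M_j^{-1}F^J_\pm(s_jT)M_j$ is $\sin^p\theta_j$ times a polynomial in
$\cos\theta_j$ of degree at most $k-p$.  For every $k\leq K-1$ the sum
over $j\in J$ then vanishes by Eq.~\eqref{moments} or its complex
conjugate.  This proves that the sequence has order $K-1$.

\textit{Existence of the phases}.---Equation~\eqref{moments} is linear
in the $e^{i\phi_j}$, and the difficulty is that these numbers must
have modulus one.  We turn this constraint into a problem of
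interpolation by a nonnegative polynomial.  Let $K$ be odd, let $p$ be
the least odd integer with $p\geq0.93K+2$, and fix $J$.  Put
\[
  x_j=\frac\pi2-\theta_j,\quad \xi_j=\sin x_j,\quad
  \omega(z)=\prod_{j\in J}(z-\xi_j).
\]
The $x_j$ with $j\in J$ are exactly the points of the lattice
$x_*+2\delta\mathbb Z$ in $(-\pi/2,\pi/2)$, where $x_*$ is $0$ or
$\delta$.  They are symmetric about zero.  Let $\alpha=0.14\pi$, and
single out the central nodes
\[
  \mathcal C=\{j\in J:0<|x_j|\leq\alpha\},\quad
  \omega_{\mathcal C}(z)=\prod_{j\in\mathcal C}(z-\xi_j).
\]
Their number is even, and $|\mathcal C|/2>0.07K-1\geq K-p+1$.

Suppose that a polynomial $R$ of degree $2|J|-|\mathcal C|$ is
nonnegative on the real line and satisfies
\begin{equation}\label{interp}
  R(\xi_j)=\cos^{2p}x_j\;\omega'(\xi_j)^2,\quad j\in J.
\end{equation}
Its roots come in conjugate pairs, real roots being of even
multiplicity.  Choosing one root from each pair gives $R=|Q|^2$ on the
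real line, with $\deg Q=|J|-|\mathcal C|/2$.  The numbers
\begin{equation}\label{phases}
  e^{i\phi_j}=\frac{Q(\xi_j)}{\cos^px_j\;\omega'(\xi_j)}
\end{equation}
then have modulus one.  With this choice the sum in
Eq.~\eqref{moments} is $\sum_jQ(\xi_j)\xi_j^l/\omega'(\xi_j)$, the sum
of the residues of $Q(z)z^l/\omega(z)$.  It vanishes because
$\deg Q+l\leq|J|-2$.  So it suffices to construct $R$.

The map $z=\sin\zeta$ is conformal on the strip
$|\mathrm{Re}\,\zeta|<\pi/2$.  On its image define
\begin{equation}\label{f}
  f(\sin\zeta)=\frac{K^2}{4}\,
  \frac{\cos^{2p-2}\zeta\;\omega(\sin\zeta)^2}{\sin^2[K(\zeta-x_*)/2]}.
\end{equation}
Inside the strip the zeros of the denominator are the $x_j$, and they
are canceled by those of $\omega$.  Thus $f$ is analytic, it is
positive on $(-1,1)$, and $f(\xi_j)$ is the right side of
Eq.~\eqref{interp}.  Let $\Omega=\omega^2/\omega_{\mathcal C}$.  This
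polynomial has degree $2|J|-|\mathcal C|$, simple zeros at the central
nodes and double zeros at the others.  For real $\xi$ it can be
negative only if $|\xi|<\sin\alpha$.  Let $R_0$ be the real polynomial
of degree less than $\deg\Omega$ that interpolates $f$ at these zeros,
counted with multiplicity.

To control the sign of the interpolant, let $y_0>0$ be given by
$\sinh y_0=0.4$.  Let $\Gamma$ be the image under $z=\sin\zeta$ of the
boundary of the hexagon with vertices $\pm\pi/2$ and
$\pm(\pi/2-y_0)\pm iy_0$.  This curve encloses $(-1,1)$ and meets the
real line only at $\pm1$.  The function $f$ is continuous up to
$\Gamma$, and $(f-R_0)/\Omega$ is analytic inside it.  Since
$R_0/\Omega$ vanishes at infinity, Cauchy's formula gives, for real
$\xi\neq\pm1$,
\begin{align*}
  R_0(\xi)&=f(\xi)\,\mathbf 1_{|\xi|<1}-\kappa(\xi)\Omega(\xi),\\
  \kappa(\xi)&=\frac{1}{2\pi i}\oint_\Gamma
  \frac{f(z)\,dz}{\Omega(z)(z-\xi)}.
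\end{align*}
For all these $\xi$,
\begin{equation}\label{lambda}
  |\kappa(\xi)|\leq\lambda\equiv\frac1{2\pi}\oint_\Gamma
  \left|\frac{f(z)}{\Omega(z)}\right|\frac{|dz|}{|\mathrm{Im}\,z|}.
\end{equation}
We take
\begin{equation}\label{R}
  R=R_0+\lambda\Omega=f\,\mathbf 1_{|\xi|<1}+(\lambda-\kappa)\Omega .
\end{equation}
This polynomial has the required degree and satisfies
Eq.~\eqref{interp}.  It is nonnegative wherever $\Omega\geq0$, and
where $\Omega<0$ it is at least $f-2\lambda|\Omega|$.  We now prove
that
\begin{align}
  \lambda&\leq CK^2e^{-0.357K},\label{upper}\\
  |f(\xi)/\Omega(\xi)|&\geq cK^{-1}e^{-0.353K},\quad
  |\xi|\leq\sin\alpha,\label{lower}
\end{align}
where $C$ and $c$ denote positive constants independent of $K$.  For
large $K$ these bounds give $R\geq0$, and hence Eq.~\eqref{count}.

Both bounds start from the same formula.  Pairing $x_j$ with $-x_j$
and using $\sin^2\zeta-\sin^2x_j=\sin(\zeta-x_j)\sin(\zeta+x_j)$, we
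have
\begin{equation}\label{ratio}
  \frac{f}{\Omega}=\frac{K^2}{4}\,
  \frac{\cos^{2p-2}\zeta}{\sin^2[K(\zeta-x_*)/2]}
  \prod_{j\in\mathcal C}\sin(\zeta-x_j).
\end{equation}

\textit{Bound on the contour}.---On a horizontal side of the hexagon
write $\zeta=x\pm iy_0$ and $v=\sin^2x$.  There $|\mathrm{Im}\,z|\geq
c$ and $|\cos\zeta|^2=1.16-v$, and the denominator in
Eq.~\eqref{ratio} has modulus at least
$\sinh^2(Ky_0/2)\geq ce^{Ky_0}$.  The logarithm of the modulus of the
product is a Riemann sum for a smooth function, and equals
\[
  \frac{K}{4\pi}\int_{-\alpha}^{\alpha}
  \log\big[0.16+\sin^2(x-s)\big]\,ds+\bigO(1).
\]
The mean of $\sin^2(x-s)$ over $|s|\leq\alpha$ is
$(1-\sigma)/2+\sigma v$, where
$\sigma=\sin(2\alpha)/(2\alpha)\approx0.87594$.  Jensen's inequality
therefore gives $|f/\Omega|\leq CK^2e^{K\chi(v)}$, with
\begin{multline*}
  \chi(v)=0.93\log(1.16-v)\\
  +0.07\log\Big(0.16+\frac{1-\sigma}{2}+\sigma v\Big)-y_0 .
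\end{multline*}
This function is concave, and $\chi'(0)<-0.5$.  Its maximum is thus
$\chi(0)\approx0.13803-0.10535-0.39004<-0.357$.

On a slanted side, $\zeta=\pm(\pi/2-y)\pm iy$ with $0\leq y\leq y_0$.
There $|\cos\zeta|^2=\sin^2y+\sinh^2y\leq0.32$ and
$|\mathrm{Im}\,z|=\sin y\sinh y$, so $|\cos\zeta|^2/|\mathrm{Im}\,z|$
is bounded.  Because $K$ is odd, $\pm\pi/2$ are at distance $\delta/2$
from the lattice $x_*+2\delta\mathbb Z$.  The whole side is then at
distance at least $\delta/\sqrt8$ from it, and the denominator in
Eq.~\eqref{ratio} has modulus at least $c$.  The integrand in
Eq.~\eqref{lambda} is consequently at most
$CK^2(0.32)^{p-2}(1.16)^{|\mathcal C|/2}\leq CK^2e^{-K}$.  This proves
Eq.~\eqref{upper}.

\textit{Bound on the central interval}.---Let $\zeta=x$ be real with
$|x|\leq\alpha$.  At most one central node $x_i$ is at distance less
than $\delta$ from $x$.  If there is one, its small factor in
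Eq.~\eqref{ratio} is compensated by the denominator, since
$\sin^2[K(x-x_*)/2]\leq K|\sin(x-x_i)|$.  Otherwise we bound the
denominator by one.  On each side of $x$, the nearest remaining node
contributes a factor of modulus at least $\sin\delta$.  Every further
node is at some distance $r\leq2\alpha<\pi/2$, and
$\log\sin r\geq(2\delta)^{-1}\int_{r-2\delta}^r\log\sin s\,ds$.  On
each side these ranges of integration are disjoint and lie in
$[0,\alpha\pm x]$, and the integrand is negative.  It follows that
$|f/\Omega|\geq cK^{-1}e^{K\psi(x)}$, where
\[
  \psi(x)=1.86\log\cos x+
  \frac{\Lambda(\alpha+x)+\Lambda(\alpha-x)}{2\pi}
\]
and $\Lambda(r)=\int_0^r\log\sin s\,ds$.

For $0<s\leq1$ we have $\log\sin s\geq\log s-s^2/5$, and so
$\Lambda(r)\geq r\log r-r-r^3/15$ for $r\leq1$.  At
$r=2\alpha\approx0.87965$ this gives
\[
  \psi(\alpha)\geq-0.18603-0.16518>-0.352 .
\]
The function $\psi$ is even, so we may take $0\leq x<\alpha$.  In
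terms of $\eta=\tan x/\tan\alpha$,
\[
  \pi\psi'(x)=\artanh\eta-\gamma\eta,\quad
  \gamma=1.86\pi\tan\alpha>2.74 .
\]
Since $\artanh$ is convex on $[0,1)$ and
$\artanh0.99\approx2.647<0.99\gamma$, we have $\psi'\leq0$ for
$\eta\leq0.99$.  For larger $\eta$ we have
$\pi\psi'\leq\frac12\log[2/(1-\eta)]-2.64$, a positive quantity, and
$dx\leq\tan\alpha\,d\eta$.  Hence
\begin{align*}
  \psi(\alpha)-\psi(x)&\leq\frac{\tan\alpha}{\pi}\int_{0.99}^1
  \Big(\frac12\log\frac{2}{1-\eta}-2.64\Big)d\eta\\
  &<0.001 .
\end{align*}
Thus $\psi>-0.353$ on the whole interval.  This proves
Eq.~\eqref{lower} and completes the proof of the main result.

\textit{Finite orders}.---The estimates above apply only for large
$K$, but a saving appears much earlier.  Take $K$ even and $p=K-1$.
Equation~\eqref{moments} then has only the term $l=0$.  It asks that
the lengths $\sin^p\theta_j$, $j\in J$, form a closed polygon in the
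plane, and this is possible if the largest does not exceed the sum of
the others.  For either parity these lengths are
$\cos^{K-1}(k\pi/2K)$ with $k=1,3,5,\dots,K-1$.  At $K=24$ the first
four are approximately $0.952$, $0.640$, $0.285$ and $0.082$, so the
polygon closes.  The ratio of each length to the largest increases
with $K$, because $-\log\cos x$ is a power series in $x^2$ with
positive coefficients and $(K-1)/K^{2i}$ decreases for $K\geq2$ and
$i\geq1$.  The polygon therefore closes for every even $K\geq24$, and
$n(n+1)$ pulses suffice for every odd $n\geq23$.  Order $23$, for
example, takes $552$ pulses.  QDD takes $576$, and the pattern
$(n+1)^2-2$ found at low orders in Ref.~\cite{West:10} would give
$574$.

\textit{Several qubits}.---The only property of $u$ used in our proof
was its symmetry, so the construction can be nested.  For odd $K$ the
product $U_0$ in Eq.~\eqref{linear} is palindromic, and $\log U_0$ is
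odd.  Up to $\bigO(T^K)$ we may therefore write $U=I\otimes u'$, where
$u'$ is a symmetric series acting on everything except the decoupled
qubit.  We now use this entire sequence in place of free evolution,
and apply Eqs.~\eqref{inner} and \eqref{seq} to a second qubit.  After
$q$ such steps, all $q$ qubits are decoupled to order $n$ from an
arbitrary joint Hamiltonian.  For fixed $q$ the number of intervals is
\begin{equation}
  (pK)^q=\big(0.93^q+o(1)\big)\,n^{2q},
\end{equation}
compared with $(n+1)^{2q}$ for NUDD.

\textit{Conclusions}.---We have shown that general decoherence of a
qubit can be canceled exactly to order $n$ with
$0.93\,n^2+\bigO(n)$ pulses.  QDD thus exceeds the minimum by a number
of pulses that grows quadratically with $n$.  The phases are
independent of the bath, and Eqs.~\eqref{phases} and \eqref{R} reduce
their computation to interpolation and root finding.  The shorter
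inner blocks also relax the bandwidth requirement.  The ratio of the
total time to the shortest interval is
$\csc^2(\pi/2K)\csc^2(\pi/2p)$, which is asymptotically
$0.93^2\approx0.865$ times its value for QDD.

The gain is in the leading constant, and the scaling remains
quadratic.  We have not determined the order at which the asymptotic
construction takes effect, and we do not claim that $0.93$ is optimal.
Our sequences also rely on ideal pulses with continuously adjustable
axes.  It would be interesting to know whether Pauli pulses alone
allow a similar saving, and how much of the gain survives finite pulse
widths and phase errors.

\end{document}
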